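\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vol}{\textup{vol}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\begin{document}

\begin{center}
\Large\textbf{Weighted Isoperimetric Inequalities, Polygons\\ and Electrical Networks}
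\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}
\small
\noindent\textbf{Abstract :} Castillon's isoperimetric inequality for submanifolds is
weighted by the volume of the shadow of an $n$-dimensional ball on the tangent space. We
replace this ball by an arbitrary convex set $K$, and measure the boundary and the mean
curvature with the support function of $K$. For surfaces of any topology and any
codimension, we show that the best constant is that of a problem on triangulated polygons.
It is Wulff's constant for all ellipsoids, and at least $1/\sqrt2$ times Wulff's constant
for all symmetric $K$, the factor $1/\sqrt2$ being optimal. In particular, any map $\phi$
from a closed Riemannian surface to a Euclidean space satisfies
$4\pi\,\mathrm{Area}(\phi)\le\|\Delta\phi\|_{L^1}^2$. In dimension $n\ge3$ we prove that
no constant works for all symmetric $K$, and that an absolute constant works for ellipsoids.

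\vspace{4mm}
\noindent\textbf{Mathematics Subject Classifications :} 53C42, 52A40, 49Q05.

\vspace{4mm}
\noindent\textbf{Key words :} submanifold, isoperimetric inequality, Sobolev inequality,
convex body, electrical network.
\normalsize

\section*{Introduction}

An $n$-dimensional submanifold $M$ of $\R^{n+k}$ satisfies an isoperimetric inequality of
Euclidean type, provided the integral of its mean curvature is added to the volume of the
boundary (cf. \cite{Allard}, \cite{Michael-Simon}). Using optimal transportation,
P.~Castillon obtained the Euclidean constant at the price of a weight (cf. \cite{Castillon},
theorem 3.1) :
\itshape if $E$ is an $n$-dimensional subspace and $J_E$ is the Jacobian of the orthogonal
projection $P_E:M\to E$, then
$$
n\omega_n^\frac1n\Bigl(\int_MJ_E^\frac1{n-1}|u|^\frac n{n-1}dv_M\Bigr)^\frac{n-1}n
\le\int_M|\nabla u|dv_M+n\int_M|H||u|dv_M
$$
for all $u\in C_c^\infty(M)$.
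\upshape
Here $\omega_n$ is the volume of the unit ball and $nH$ is the trace of the second
fundamental form.

The weight has since been removed by S.~Brendle for $k\le2$ (cf. \cite{Brendle},
\cite{Brendle-Eichmair}), by B.-X.~Han and Z.-F.~Xu for $k\le4$ (cf. \cite{Han-Xu}), and by
Y.~Li, Y.~Wu and J.~Zhou for $n=2$ and all $k$ (cf. \cite{Li-Wu-Zhou}).

The weight is however more than a defect of the method. The number $\omega_nJ_E(x)$ is the
volume of the shadow on $T_xM$ of the unit ball of $E$, and the right-hand side can be
lowered to $\int_M|P_E(\nabla u+nuH)|$, which involves the support function of the same
ball (this follows from an inequality of D.~Serre \cite{Serre}, cf. section 4). Now let
$K\subset\R^{n+k}$ be any compact convex set, $h_K$ its support function, and $W_K(x)$ the
volume of its orthogonal projection on $T_xM$. The general form of the weighted inequality
is, for $u\ge0$,
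\begin{equation}
\gamma\,n\Bigl(\int_MW_K^\frac1{n-1}u^\frac n{n-1}dv_M\Bigr)^\frac{n-1}n
\le\int_Mh_K(F)dv_M,\qquad F=-(\nabla u+nuH).
\tag{$*$}\label{eqn-general}
\end{equation}
When $M$ is an $n$-plane, Wulff's theorem gives \eqref{eqn-general} with $\gamma=1$, and
this is sharp for every plane on which $W_K>0$.

Castillon's theorem corresponds to a ball of dimension $n$, and the unweighted inequality
to a ball of dimension $n+k$. The other ellipsoids cannot be reached from the latter by a
linear change of variables, which does not preserve the mean curvature. For $k\le4$, Han
and Xu prove \eqref{eqn-general} for ellipsoids with $\gamma=1$ and with $W_K$ replaced by
its minimum over all $n$-planes. They ask whether their estimate extends to higher
codimension and to general symmetric bodies. We consider here two questions. For which
convex sets does \eqref{eqn-general} hold with a constant independent of the codimension ?
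What is the best constant ? (The mean curvature is always the Euclidean one ; for
inequalities involving an anisotropic mean curvature cf. \cite{DePhilippis-Pigati},
\cite{Firester-Tsiamis}.)

The first section collects the properties of the weight, and shows that
\eqref{eqn-general} is really a statement on arbitrary maps from a Riemannian manifold.

The second section contains the main tool. We attach an area to every family of vectors
with zero sum, and show that in an electrical network with vector valued currents, the sum
of the areas attached to the vertices is at most the area attached to the sources.

In the third section we approximate a surface by networks, and answer both questions for
$n=2$ (cf. theorems \ref{thm-main} and \ref{thm-optimal}) :

\begin{thm*}
Let $i:M^2\to\R^{2+k}$ be an isometric immersion of a surface, orientable or not, and let
$K\subset\R^{2+k}$ be a compact convex set. Let $u\in C_c^\infty(M)$ be nonnegative and
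$F=-(\nabla u+2uH)$.
\begin{enumerate}
\item If $K$ is an ellipsoid, of any dimension, then
$$
4\int_MW_Ku^2dv_M\le\Bigl(\int_Mh_K(F)dv_M\Bigr)^2 .
$$
In particular, for a subspace $E$ of any dimension and a regular domain $\Omega\subset M$
with outer conormal $\eta$,
$$
2\sqrt\pi\Bigl(\int_\Omega J_Edv_M\Bigr)^\frac12
\le\int_{\partial\Omega}|P_E\eta|+2\int_\Omega|P_EH|dv_M .
$$
\item For every $K$,
$$
2\int_MW_Ku^2dv_M\le\int_Mh_K(F)dv_M\int_Mh_K(-F)dv_M .
$$
\end{enumerate}
The constants $4$ and $2$ are optimal, the latter even among symmetric sets. Moreover, for
each $K$, the best constant in \eqref{eqn-general} valid in all codimensions is equal to
the best constant of the isoperimetric problem for triangulated polygons
(definition \ref{defi-area}).
\end{thm*}

For $\dim E=2$, (i) contains Castillon's inequality for surfaces. For $E=\R^{2+k}$ it gives
back the inequality of \cite{Li-Wu-Zhou} by a different method, without the orientability
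assumed there for the integrand $|\nabla u+2uH|$. The new content lies in the other
ellipsoids and in the general convex sets.

The fourth section deals with $n\ge3$. There the analogue of (ii) is false : no $\gamma>0$
works for all cubes (cf. theorem \ref{thm-false}). The analogue of (i) holds with
$\gamma=\frac12$ in every dimension and codimension (cf. theorem \ref{thm-half}). We do not
know whether it holds with $\gamma=1$.

\section{Preliminaries}

Manifolds are smooth and without boundary, regular domains are relatively compact with
smooth boundary, and $n\ge2$. The letter $K$ denotes a nonempty compact convex subset of
$\R^d$, possibly with empty interior, and $h_K(v)=\max_{\xi\in K}\langle\xi,v\rangle$. An
ellipsoid is any affine image of a Euclidean ball.

\subsubsection*{Shadows of a convex set}
For $v_1,\dots,v_n\in\R^d$ we set
$$
a_K(v_1,\dots,v_n)=\vol_n\bigl\{(\langle\xi,v_1\rangle,\dots,\langle\xi,v_n\rangle)\ \big|\ \xi\in K\bigr\}.
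$$
If the $v_j$ are orthonormal, this is the volume of the projection of $K$ on their span.
Replacing the $v_j$ by linear combinations with matrix $B$ multiplies $a_K$ by $|\det B|$.
By Steiner's formula, $a_K$ is locally Lipschitz. If $K$ is the image of the unit ball by
a linear map $A$, then
\begin{equation}
h_K(v)=|A^*v|,\qquad a_K(v_1,\dots,v_n)=\omega_n|A^*v_1\wedge\dots\wedge A^*v_n|.
\label{eqn-ellipsoid}
\end{equation}
The next lemma is the convexity of area along shadow systems (cf. \cite{Rogers-Shephard}).

\begin{lem}\label{lem-shadow}
For $v,w,b\in\R^d$ and $\alpha,\beta\in\R$, the function
$t\mapsto a_K(v+t\alpha b,w+t\beta b)$ is convex.
\end{lem}
\begin{proof}
After a substitution of determinant $1$ we may assume $\alpha=0$. Let
$K_s=\{\xi\in K\,|\,\langle\xi,v\rangle=s\}$. By Fubini's theorem the function is the
integral, over those $s$ for which $K_s\neq\emptyset$, of
$\max_{\xi,\xi'\in K_s}\langle\xi-\xi',w+t\beta b\rangle$, which is convex in $t$.
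\end{proof}

\subsubsection*{Maps and isometric immersions}
Let $(M^n,g)$ be a Riemannian manifold, $\phi:M\to\R^d$ any smooth map, and
$u\in C_c^\infty(M)$ a nonnegative function. We set
\begin{equation}
W_K=a_K\bigl(d\phi(e_1),\dots,d\phi(e_n)\bigr),\qquad F=-\div(u\nabla\phi),
\label{eqn-WF}
\end{equation}
where $(e_j)$ is an orthonormal basis of the tangent space and the divergence is taken
componentwise. When $K$ is the unit ball, $W_K=\omega_nJ_\phi$, where $J_\phi$ is the
Jacobian of $\phi$. As $\int_MF=0$, the integral of $h_K(F)$ is nonnegative and does not
change when $K$ is translated. For an isometric immersion we have $\Delta\phi=nH$, and
\eqref{eqn-WF} agrees with the notation of the introduction.

\begin{lem}\label{lem-nash}
Fix $n$, $\gamma$ and $K\subset\R^d$. If \eqref{eqn-general} holds for $K\times\{0\}$ and
all isometric immersions in $\R^d\times\R^l$, for every $l$, then it holds for $K$ and all
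smooth maps $\phi:(M^n,g)\to\R^d$.
\end{lem}
\begin{proof}
We may replace $M$ by a relatively compact neighborhood of the support of $u$. Both sides
of \eqref{eqn-general} are positively homogeneous of degree one in $\phi$, so we may assume
that $g-\langle d\phi,d\phi\rangle$ is positive definite. By Nash's theorem \cite{Nash}
this metric is induced by a smooth map $j:M\to\R^l$. Then $(\phi,j)$ is an isometric
immersion of $(M,g)$, and it has the same $W_K$ and $h_K(F)$ as $\phi$.
\end{proof}

We shall prove the inequalities in their Sobolev form. Let $u$ be a monotone function of
the distance to $\partial\Omega$ tending to the characteristic function of $\Omega$. Then
\eqref{eqn-general} gives the isoperimetric form, whose right-hand side is
$\int_{\partial\Omega}h_K(\partial_\eta\phi)+\int_\Omega h_K(-\Delta\phi)dv_M$. The same
applies to the product in (ii). If $K=-K$, the sign condition on $u$ is removed by applying
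the inequality to $\sqrt{u^2+\delta^2}-\delta$ and letting $\delta\to0$.

\section{Polygons and electrical networks}

\subsubsection*{The area of a balanced family}
A finite family $\bv=(v_1,\dots,v_m)$ of vectors of $\R^d$ is \emph{balanced} if its sum is
zero. Once it is ordered, it is the family of sides of the closed polygon with vertices
$z_j=v_1+\dots+v_j$. If $m\ge3$, a \emph{triangulation} of this polygon is a triangulation,
by non-crossing diagonals, of a plane convex $m$-gon with vertices labelled $1,\dots,m$ in
cyclic order. Its area is
$$
\cA=\sum_{\text{triangles }(i,j,l)}\tfrac12a_K(z_j-z_i,z_l-z_i).
$$
Each term is independent of the order of $i,j,l$.

\begin{defi}\label{defi-area}
We denote by $\Lambda(\bv)$ the maximum of $\cA$ over all orders of $\bv$ and all
triangulations, with $\Lambda(\bv)=0$ if $m\le2$. We set $L_\pm(\bv)=\sum_jh_K(\pm v_j)$,
and we denote by $C(K)$ the least constant such that $\Lambda(\bv)\le C(K)L_+(\bv)^2$ for
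all balanced families.
\end{defi}

The numbers $L_\pm(\bv)$ are nonnegative and invariant under translations of $K$. We write
$(\bv,\bw)$ for the union of two families, and $|\bv|^2=\sum|v_j|^2$.

\begin{lem}\label{lem-Lambda}
On balanced families, $\Lambda$ has the following properties :
\begin{enumerate}
\item $\Lambda(\bv,0)=\Lambda(\bv)$ ;
\item if $(\bv,b)$ and $(\bw,-b)$ are balanced, then
$\Lambda(\bv,b)+\Lambda(\bw,-b)\le\Lambda(\bv,\bw)$ ;
\item if $b\in\R^d$ and $\sum\alpha_j=0$, then
$t\mapsto\Lambda\bigl((v_j+t\alpha_jb)_j\bigr)$ is convex ;
\item if $\bv$ and $\bw$ both have $m$ members, then
$|\Lambda(\bv)-\Lambda(\bw)|\le C_{m,K}(|\bv|+|\bw|)|\bv-\bw|$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i) both sides vanish if $\bv$ has at most two members. Otherwise, in a triangulation of
$(\bv,0)$, the triangle containing the zero side has zero area, and collapsing it gives a
triangulation of $\bv$ with the same area. Conversely, such a triangle can be attached
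along any side of $\bv$.

If $\bw$ is empty, (ii) reduces to (i). If $\bw$ has one member, this member is $b$ and
there is nothing to prove. The same goes for $\bv$. In the remaining case, translate two
optimal triangulated polygons so that the sides $b$ and $-b$ coincide, and glue them. The
common side becomes a diagonal of a polygon with sides $(\bv,\bw)$.

In (iii), every difference of two vertices has the form $v+t\alpha b$. By lemma
\ref{lem-shadow}, the function is a maximum of sums of convex functions. Finally, (iv)
holds because $\Lambda$ is locally Lipschitz and homogeneous of degree two.
\end{proof}

\subsubsection*{Isoperimetric inequalities for triangulated polygons}

\begin{prop}\label{prop-polygon}
Let $\bv$ be a balanced family.
\begin{enumerate}
\item If $K$ is an ellipsoid, then $4\Lambda(\bv)\le L_+(\bv)^2$.
\item For every $K$, we have $2\Lambda(\bv)\le L_+(\bv)L_-(\bv)$.
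\item For the cube, $C([-1,1]^d)\ge\frac{d-1}{2d}$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By \eqref{eqn-ellipsoid} we may assume that $K$ is the unit ball, so that $\cA$ is
$\pi$ times the sum of the Euclidean areas of the triangles. A triangulation can be built
by adding one triangle at a time, each new triangle having one new vertex. We can therefore
lay congruent copies of the triangles in the plane, matching along the diagonals, all with
nonnegative orientation. We get a closed plane polygon, perhaps not simple, whose length is
$L_+$ and whose algebraic area $\frac12\oint(xdy-ydx)$ is $\cA/\pi$. By Hurwitz's form of
the isoperimetric inequality, the algebraic area of any closed plane curve of length $L$ is
at most $L^2/4\pi$ (cf. \cite{Osserman}).

(ii) Let $w(v)=h_K(v)+h_K(-v)$ and $w_j=w(v_j)$. Since $-v_j$ is the sum of the other
sides, the subadditivity of $h_K$ gives
\begin{equation}
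w_j\le L_+,\qquad w_j\le L_-.
\label{eqn-width}
\end{equation}
We prove by induction on $m\ge3$ that every triangulation satisfies
\begin{equation}
2\cA\le L_+L_--\tfrac12\sum_jw_j^2 .
\label{eqn-induction}
\end{equation}
Let $m=3$. For $\xi\in K$, the numbers $s_j=h_K(v_j)-\langle\xi,v_j\rangle$ satisfy
$0\le s_j\le w_j$ and $s_1+s_2+s_3=L_+$. In the coordinates $(s_1,s_2)$, these conditions
describe a triangle of area $\frac12L_+^2$ deprived of its three corners $\{s_j>w_j\}$. By
\eqref{eqn-width} the corners have areas $\frac12(L_+-w_j)^2$. They are pairwise disjoint,
because $h_K(v_3)\le h_K(-v_1)+h_K(-v_2)$ gives $L_+\le w_1+w_2$, and similarly for the
other pairs. As $\sum w_j=L_++L_-$, we get
$$
2\cA=a_K(v_1,v_2)\le\tfrac12L_+^2-\tfrac12\sum_j(L_+-w_j)^2=L_+L_--\tfrac12\sum_jw_j^2 .
$$
If $m>3$, cut the polygon along a diagonal $b$ of the triangulation. Let $w=w(b)$, and let
$L'_\pm$, $L''_\pm$ be the lengths of the two pieces. Then $L_\pm=L'_\pm+L''_\pm-w$, so
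$$
L_+L_-=L'_+L'_-+L''_+L''_--w^2+(L'_+-w)(L''_--w)+(L''_+-w)(L'_--w).
$$
The last two terms are nonnegative by \eqref{eqn-width} applied to the pieces. Adding
\eqref{eqn-induction} for the two pieces gives \eqref{eqn-induction} for the polygon.

(iii) Let $(e_j)$ be the canonical basis and $z_j=e_1+\dots+e_j$. The triangles
$(0,z_j,z_{j+1})$, $1\le j<d$, triangulate the polygon with sides $(e_1,\dots,e_d,-z_d)$,
and $\frac12a_K(z_j,e_{j+1})=2j$. So this family and its opposite have area at least
$d(d-1)$. By lemma \ref{lem-Lambda} (ii), the family $(\pm e_1,\dots,\pm e_d)$ has area at
least $2d(d-1)$, while $L_+=2d$.
\end{proof}

A translate of $-K$ lies in a dilate of $K$, so (ii) shows that $C(K)$ is always finite. It
also gives $C(K)\le\frac12$ when $K$ is symmetric.

\subsubsection*{Networks in equilibrium}

\begin{defi}
A \emph{network} is a finite graph (loops and multiple edges are allowed), with a
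conductance $c_e>0$ on each edge, a potential $x_p\in\R^d$ at each vertex, and a finite
family of vectors of $\R^d$, the \emph{loads}, at each vertex. An edge $e$ between $p$ and
$q$ carries the \emph{current} $c_e(x_q-x_p)$ at $p$ and the opposite current at $q$. The
\emph{star} $\bs_p$ is the family of all the currents and loads at $p$. The network is
\emph{in equilibrium} if all the stars are balanced.
\end{defi}

The kernel of the graph Laplacian consists of the locally constant functions. Hence, for
given conductances and loads, an equilibrium potential exists if and only if the loads have
zero sum on each connected component, and the currents are then unique.

\begin{thm}\label{thm-network}
If $\bff$ is the family of all the loads of a network in equilibrium, then
$$
\sum_p\Lambda(\bs_p)\le\Lambda(\bff).
$$
\end{thm}
\begin{proof}
We argue by induction on the number of edges. If there is none, the result follows from
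lemma \ref{lem-Lambda} (i) and (ii), with $b=0$. A loop carries no current and can be
deleted. So let $e$ be an edge with ends $p\ne q$, and let $G'$ be the graph deprived of
$e$.

Consider an equilibrium on $G'$ for the loads $\bff$ together with two extra loads, $b$ at
$p$ and $-b$ at $q$. We claim that the sum of the areas of its stars is at most
$\Lambda(\bff)$ in the two following cases.
\begin{itemize}
\item \emph{Deletion :} $b=0$. Remove the extra loads by lemma \ref{lem-Lambda} (i), and
apply the induction hypothesis to $G'$.
\item \emph{Contraction :} the potentials at $p$ and $q$ are equal. Merge $p$ and $q$ and
remove the extra loads. The new network is in equilibrium, and by lemma \ref{lem-Lambda}
(ii) the sum of the areas has not decreased. Apply the induction hypothesis to it.
\end{itemize}
The given network has the same stars as such an equilibrium, with $b=c_e(x_q-x_p)$. If $p$
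and $q$ lie in different components of $G'$, add a constant to the potential on the
component of $q$, so that the potentials at $p$ and $q$ agree. This does not change the
stars on $G'$, and we are in the case of contraction.

Assume now that $p$ and $q$ lie in the same component of $G'$. Let $x^0$ be an equilibrium
potential on $G'$ for the loads $\bff$. Let $\theta$ be a real valued equilibrium potential
on $G'$ for the loads $1$ at $p$ and $-1$ at $q$. Summation by parts shows that
$R=\theta_p-\theta_q$ is the Dirichlet energy of $\theta$, so $R>0$. Put
$$
b_1=\frac{x^0_q-x^0_p}R,\qquad x^t=x^0+t\,\theta\,b_1\quad(0\le t\le1).
$$
Then $x^t$ is an equilibrium potential on $G'$ for the loads $\bff$ and the extra loads
$\pm tb_1$, and
$$
x^t_q-x^t_p=(1-t)Rb_1 .
$$
Let $S(t)$ be the sum of the areas of its stars. All the members of these stars move with
constant velocities parallel to $b_1$, so $S$ is convex by lemma \ref{lem-Lambda} (iii). At
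$t=0$ we are in the case of deletion, and at $t=1$ in the case of contraction. Therefore
$S\le\Lambda(\bff)$ on $[0,1]$. Finally, for $t=\frac{c_eR}{1+c_eR}$ we have
$tb_1=c_e(x^t_q-x^t_p)$. By uniqueness of the currents, the stars are then those of the
given network.
\end{proof}

\begin{rem}
That the currents are a convex combination of those of the deleted and contracted networks
is classical. It underlies Kirchhoff's formula for currents as an average over spanning
trees, which is known to extend to exterior powers (cf. \cite{Lyons},
\cite{Kassel-Levy}). The polygon of a star is the polygon of forces of Maxwell's reciprocal
figures.
\end{rem}

\section{Weighted isoperimetric inequalities for surfaces}

In this section $(M,g)$ is a Riemannian surface, $\phi:M\to\R^d$ is a smooth map,
$u\in C_c^\infty(M)$ is nonnegative, and $W_K$ and $F$ are given by \eqref{eqn-WF}.

\begin{thm}\label{thm-main}
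For every compact convex set $K\subset\R^d$ we have
$$
\int_MW_Ku^2dv_M\le C(K)\Bigl(\int_Mh_K(F)dv_M\Bigr)^2,
$$
where $C(K)\le\frac14$ if $K$ is an ellipsoid, and
$$
2\int_MW_Ku^2dv_M\le\int_Mh_K(F)dv_M\int_Mh_K(-F)dv_M .
$$
\end{thm}

\subsubsection*{Approximation by networks}
We use the finite volume scheme on Voronoi cells (cf. \cite{EGH} for the Euclidean case).
Let $S$ be the support of $u$ and $N$ a compact neighborhood of $S$. For small $\eps>0$,
let $Z$ be a maximal subset of $N$ whose points are at mutual distance at least $\eps$. For
$p\ne q$ in $Z$ set
$$
D_p=\{y\in N\ |\ d(y,p)\le d(y,r)\mbox{ for all }r\in Z\},\qquad\Gamma_{pq}=D_p\cap D_q .
$$
By maximality, $D_p\subset B(p,\eps)$. Let $V$ be the set of points of $Z$ at distance at
most $\eps$ from $S$. It has $O(\eps^{-2})$ elements, and every cell which meets $S$ has
its center in $V$. We call \emph{neighbors} of $p\in V$ the other points of $Z$ at distance
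at most $4\eps$ from $p$ ; their number is bounded independently of $\eps$. Inside
$B(p,2\eps)$, the cell $D_p$ is defined by the inequalities
$$
\beta_{pq}=d(\cdot,p)^2-d(\cdot,q)^2\le0,\qquad q\mbox{ neighbor of }p .
$$
With $\eta_{pq}=\nabla\beta_{pq}/|\nabla\beta_{pq}|$, we put
$$
I_{pq}=\int_{\Gamma_{pq}}u\,d\phi(\eta_{pq}),\qquad f_p=\int_{D_p}Fdv_M ,
$$
and we denote by $\bar\bs_p$ the family formed by $f_p$ and the $I_{pq}$, for $q$ a
neighbor of $p$.

\begin{lem}\label{lem-voronoi}
For $\eps$ small, the cells $D_p$, $p\in V$, overlap in negligible sets, and the families
$\bar\bs_p$ are balanced. Moreover, as $\eps\to0$, uniformly in $p\in V$ and in its
neighbors $q$ :
\begin{enumerate}
\item $\Gamma_{pq}$ has length $O(\eps)$, and $|\bar\bs_p|=O(\eps)$ ;
\item $d(p,q)\,d\phi(\eta_{pq})=\phi(q)-\phi(p)+o(\eps)$ on $\Gamma_{pq}$ ;
\item $\Lambda(\bar\bs_p)\ge\int_{D_p}W_Ku^2dv_M-o(\eps^2)$.
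\end{enumerate}
\end{lem}
\begin{proof}
It suffices to show that any sequence $\eps\to0$, with any choice of $Z$ and $p\in V$, has
a subsequence along which the statements hold. We may assume that $p$ converges to a point
$p_\infty$. We use normal coordinates at $p$, attached to converging orthonormal frames and
dilated by $1/\eps$. We may also assume that the number of neighbors is constant, and that
they converge in these coordinates to points $q_1,\dots,q_m$ of $\R^2$. These points and
the origin are at mutual distance at least $1$.

The metrics $\eps^{-2}g$ converge smoothly on bounded sets to the Euclidean metric, so the
functions $\eps^{-2}\beta_{pq}$ converge smoothly to the affine functions
$\beta_l(y)=2\langle y,q_l\rangle-|q_l|^2$. The convex set
$D=\{|y|\le2,\ \beta_l\le0\mbox{ for all }l\}$ contains the disc of radius $\frac12$. Its
interior points eventually belong to $D_p$, so it lies in the closed unit disc, and it is a
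convex polygon.

The lines $\{\beta_l=0\}$ are pairwise distinct. Hence, near $D$ and for $\eps$ small, the
sets $\{\beta_{pq}=0\}$ are smooth curves, converging smoothly to these lines, and any two
of them are disjoint or transversal. So $D_p$ is a Lipschitz domain, whose sides
$\Gamma_{pq}$ overlap in finite sets and have outer normals $\eta_{pq}$. In particular the
cells overlap in negligible sets, and the divergence theorem gives $f_p+\sum_qI_{pq}=0$.

By dominated convergence, the rescaled area of $D_p$ tends to $\vol_2(D)$, and the rescaled
length of $\Gamma_{pq}$ tends to the length $\ell_l\ge0$ of $D\cap\{\beta_l=0\}$. The
normal $\eta_{pq}$ tends uniformly to $\eta_l=q_l/|q_l|$. This gives (i) and, by Taylor's
formula, (ii). It also gives
$$
\eps^{-1}I_{pq}\to u(p_\infty)\,d\phi_{p_\infty}(\ell_l\eta_l),\qquad\eps^{-1}f_p\to0 .
$$
The nonzero vectors $\ell_l\eta_l$, taken in cyclic order, are the sides of the polygon $D$
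turned by a right angle. Any triangulation of this polygon shows that the limit family has
area at least $u(p_\infty)^2W_K(p_\infty)\vol_2(D)$. Now (iii) follows from lemma
\ref{lem-Lambda} (i) and (iv).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
Join two points $p,q$ of $V$ by an edge when the number
$$
c_{pq}=\frac1{d(p,q)}\int_{\Gamma_{pq}}u
$$
is positive, and take it as conductance. There are $O(\eps^{-2})$ edges, and
$c_{pq}=O(1)$. If a neighbor $q$ of $p\in V$ is not joined to $p$, then $I_{pq}=0$, and we
drop this term from $\bar\bs_p$. Put the load $f_p$ at $p$. As $I_{qp}=-I_{pq}$ and the
$\bar\bs_p$ are balanced, the loads have zero sum on each component. Let $x$ be an
equilibrium potential, with stars $\bs_p$, and let
$$
R_{pq}=I_{pq}-c_{pq}(x_q-x_p).
$$
Then $R_{qp}=-R_{pq}$ and $\sum_qR_{pq}=0$ for each $p$. Summing over the edges, we
therefore have $\sum\langle R_{pq},y_q-y_p\rangle=0$ for every $y:V\to\R^d$. With $y=x$ and
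$y=\phi$ this gives
$$
\sum\frac{|R_{pq}|^2}{c_{pq}}
=\sum\Bigl\langle R_{pq},\frac{I_{pq}}{c_{pq}}-\bigl(\phi(q)-\phi(p)\bigr)\Bigr\rangle .
$$
Since $u\ge0$, the vector $I_{pq}/c_{pq}$ is an average of $d(p,q)\,d\phi(\eta_{pq})$ over
$\Gamma_{pq}$. By lemma \ref{lem-voronoi} (ii) and the Cauchy-Schwarz inequality,
$$
\sum\frac{|R_{pq}|^2}{c_{pq}}\le o(\eps^2)\sum c_{pq}=o(1).
$$
The conductances being bounded, we get $\sum_p|\bs_p-\bar\bs_p|^2=o(1)$. On the other hand
$\sum_p|\bar\bs_p|^2=O(1)$, and the stars have a bounded number of members. By lemma
\ref{lem-Lambda} (iv), it follows that $\sum_p|\Lambda(\bs_p)-\Lambda(\bar\bs_p)|=o(1)$.
Lemma \ref{lem-voronoi} (iii) and theorem \ref{thm-network} now give, with
$\bff=(f_p)_{p\in V}$,
$$
\int_MW_Ku^2dv_M\le\sum_p\Lambda(\bs_p)+o(1)\le\Lambda(\bff)+o(1).
$$
As $h_K$ is sublinear, $0\le L_\pm(\bff)\le\int_Mh_K(\pm F)dv_M$. We conclude with the
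definition of $C(K)$ and proposition \ref{prop-polygon}, letting $\eps\to0$.
\end{proof}

Taking for $K$ the unit ball we obtain an inequality in which $\phi$ need not be conformal,
nor even an immersion :

\begin{cor}\label{cor-maps}
For any smooth map $\phi$ from a Riemannian surface to a Euclidean space and any regular
domain $\Omega$ we have
$$
4\pi\int_\Omega J_\phi dv_M\le
\Bigl(\int_{\partial\Omega}|\partial_\eta\phi|+\int_\Omega|\Delta\phi|dv_M\Bigr)^2 ,
$$
and $4\pi\int_MJ_\phi u^2dv_M\le\bigl(\int_M|\div(u\nabla\phi)|dv_M\bigr)^2$ for all
$u\in C_c^\infty(M)$.
\end{cor}

The inequality with weight $J_E$ stated in the introduction is the case $\phi=P_E\circ i$.

\subsubsection*{Optimality of the constants}
If $M$ is a plane and $\Omega$ is the interior of the projection of $K$ on $M$, then
$W_K=\vol_2(\Omega)$ and $\int_{\partial\Omega}h_K(\eta)=2\vol_2(\Omega)$. So the constant
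$4$ is optimal for every ellipsoid of dimension at least two. For general convex sets, the
best constant is approached by surfaces which degenerate to trees.

\begin{thm}\label{thm-optimal}
For each $K\subset\R^d$, the constant $C(K)$ in theorem \ref{thm-main} cannot be lowered.
This remains true if one considers only $K\times\{0\}$ and isometric immersions in the
spaces $\R^d\times\R^l$.
\end{thm}
\begin{proof}
By lemma \ref{lem-nash} it suffices to consider maps. Fix a polygon with vertices
$z_1,\dots,z_m$ and sides $v_j=z_j-z_{j-1}$, and a triangulation with area $\cA$. We shall
construct $g$, $\phi$ and $u$ on $\R^2$ for which $\int W_Ku^2$ and $\int h_K(F)$ are
arbitrarily close to $\cA$ and $L_+(\bv)$.

Let $Q\subset\R^2$ be a regular polygon with vertices $q_1,\dots,q_m$ in direct order,
triangulated in the same way, and let $\mathcal R$ be the rotation by $-\frac\pi2$. For
each triangle $T$ of $Q$, let $A_T:\R^2\to\R^d$ be the linear map such that
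$A_T\mathcal R(q_j-q_i)=z_j-z_i$ whenever $q_i$ and $q_j$ are vertices of $T$. Then
\begin{equation}
\cA=\sum_T\vol_2(T)\,a_K(A_Te_1,A_Te_2).
\label{eqn-area-T}
\end{equation}
Let $b:Q\to\R$ be the sum of the distances to the lines containing the diagonals of the
triangulation. It is convex, and the maximal domains on which it is affine are the
triangles. Its Legendre transform $\psi(y)=\max_j(\langle y,q_j\rangle-b(q_j))$ is
therefore locally affine outside a tree $\Gamma$. This tree has a vertex $y_T$ for each
triangle, with $\partial\psi(y_T)=T$. It has an edge $[y_T,y_{T'}]$ orthogonal to each
diagonal $T\cap T'$, and a ray directed by $\mathcal R(q_j-q_{j-1})$ for each side of $Q$.

The maps $A_T$ and $A_{T'}$ agree on the direction of the edge $[y_T,y_{T'}]$. As $\Gamma$
is a tree, we can choose affine maps $\phi_T$, with linear parts $A_T$, such that
$\phi_T=\phi_{T'}$ on each such edge. With a partition of unity we get a smooth map
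$\phi:\R^2\to\R^d$ which is equal to $\phi_T$ near $y_T$ and on the edges and rays issuing
from $y_T$.

Let $\psi_\eps$ be a mollification of $\psi$ at scale $\eps$ and
$\sigma_\eps=\mathcal R\,D^2\psi_\eps\,\mathcal R^*$. This field of symmetric matrices is
nonnegative, divergence free, and supported in the $\eps$-neighborhood of $\Gamma$.
Consider the edge or ray dual to $[q_i,q_j]$, with unit direction $\tau$. Near it, and
outside an $O(\eps)$-neighborhood of the vertices, we have
\begin{equation}
\sigma_\eps=|q_j-q_i|\,\rho_\eps(s)\,\tau\otimes\tau ,
\label{eqn-edge}
\end{equation}
where $s$ is the signed distance to the edge and $\rho_\eps$ is a probability density
supported in $[-\eps,\eps]$. By weak continuity of Monge-Amp\`ere measures,
$\det\sigma_\eps\,dy$ tends to $\sum_T\vol_2(T)\delta_{y_T}$.

Let $\chi\in C_c^\infty(\R^2)$ be radial, nonincreasing, and equal to $1$ on an open disc
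containing all the $y_T$. It is nonincreasing along each ray of $\Gamma$. By
\eqref{eqn-area-T},
\begin{equation}
\int\chi^2\det\sigma_\eps\;a_K(\partial_1\phi,\partial_2\phi)\,dy\longrightarrow\cA .
\label{eqn-limit1}
\end{equation}
On the other hand,
$\div(\chi\sigma_\eps\nabla\phi)=\chi\,\tr(\sigma_\eps D^2\phi)+d\phi(\sigma_\eps\nabla\chi)$.
The first term vanishes near the vertices. It is $O(\eps)$ in $L^1$ by \eqref{eqn-edge},
because $\partial_\tau^2\phi=0$ on each edge and ray. The second term is supported near the
rays, and on the $j$-th ray $|q_j-q_{j-1}|\partial_\tau\phi=v_j$. Hence
\begin{equation}
\int h_K\bigl(-\div(\chi\sigma_\eps\nabla\phi)\bigr)dy\longrightarrow\sum_jh_K(v_j).
\label{eqn-limit2}
\end{equation}
Finally, for $\delta>0$ put $\sigma=\sigma_\eps+\delta\,\mathrm{Id}$, $g=\sigma^{-1}$ and
$u=\chi\sqrt{\det\sigma}$. Then $u\sqrt{\det g}\,g^{-1}=\chi\sigma$, so $\int W_Ku^2dv_g$
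and $\int h_K(F)dv_g$ are the integrals in \eqref{eqn-limit1} and \eqref{eqn-limit2} with
$\sigma$ in place of $\sigma_\eps$. Let $\delta\to0$, and then $\eps\to0$.
\end{proof}

By proposition \ref{prop-polygon} (iii), cubes of large dimension show that the constant
$2$ in theorem \ref{thm-main} is optimal. So, for surfaces, the best $\gamma$ valid for all
symmetric convex sets is exactly $1/\sqrt2$. Wulff's constant $\gamma=1$ already fails for
a cube of dimension three, since $C([-1,1]^3)\ge\frac13$.

\section{Submanifolds of higher dimension}

\subsubsection*{General convex sets}
The restriction to surfaces in part (ii) of the main theorem is necessary. The obstruction
is that the second derivatives of a function are not controlled in $L^1$ by its Laplacian
(cf. \cite{Ornstein} for the general phenomenon).

\begin{thm}\label{thm-false}
Let $n\ge3$ and $\gamma>0$. There exist an isometric immersion $i:M^n\to\R^{n+k}$, a cube
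$K=[-1,1]^d\times\{0\}$ and a nonnegative function $u\in C_c^\infty(M)$ for which
\eqref{eqn-general} fails.
\end{thm}
\begin{proof}
By lemma \ref{lem-nash} it suffices to find a map. Let $\T=\R/2\pi\mathbb Z$, $M=\T^n$ and
$u=1$. If $\sigma=\mathrm{diag}(\sigma_1,\dots,\sigma_n)$ is a field of positive matrices,
the metric $g=(\det\sigma)^\frac1{n-2}\sigma^{-1}$ satisfies
$\sqrt{\det g}\,g^{-1}=\sigma$. For this metric,
$$
Fdv_M=-\sum_j\partial_j(\sigma_j\partial_j\phi)\,dy,\qquad
W_K^\frac1{n-1}dv_M=a_K(\sigma_1\partial_1\phi,\dots,\sigma_n\partial_n\phi)^\frac1{n-1}dy .
$$
For the cube, $h_K$ is the $\ell^1$ norm $|\cdot|_1$.

We claim that for every $B>0$ there exist $m$ and a smooth map $\Phi:\T^2\to\R^m$ such
that, everywhere,
\begin{equation}
|(\partial_1^2+\partial_2^2)\Phi|_1\le1,\qquad|\Psi|_1\ge B,
\quad\mbox{where }\Psi=(\partial_1^2-\partial_2^2)\Phi .
\label{eqn-Phi}
\end{equation}
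Indeed, let $\varphi=\chi\log(y_1^2+y_2^2+\delta^2)$, where $\chi$ is a fixed cut-off
function equal to $1$ near the origin. As $\delta\to0$, the Laplacian of $\varphi$ stays
bounded in $L^1(\T^2)$. Near the origin
$$
(\partial_1^2-\partial_2^2)\varphi=\frac{-4(y_1^2-y_2^2)}{(y_1^2+y_2^2+\delta^2)^2},
$$
and the $L^1$ norm of this function tends to infinity. Fix $\delta$ small, and take as
components of $\Phi$ the functions $\frac\lambda m\varphi(\cdot-w)$, where $w$ runs over a
regular grid of $m$ points. The two norms in \eqref{eqn-Phi} are Riemann sums. As the grid
is refined, they converge uniformly to $\lambda$ times the mean values of
$|(\partial_1^2\pm\partial_2^2)\varphi|$. A suitable choice of $\lambda>0$ proves the claim.

Now let $d=n-1+m$ and, for $\eps>0$,
\begin{gather*}
\sigma=\mathrm{diag}(2+\cos y_3,\,2-\cos y_3,\,\eps^{-1},1,\dots,1),\qquad\phi=(\phi',\phi''),\\
\phi'=(\sin y_j)_{j\ne3}\in\R^{n-1},\qquad
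\phi''=\Phi(y_1,y_2)+\eps\Psi(y_1,y_2)\cos y_3\in\R^m .
\end{gather*}
We have
$$
\sum_j\partial_j(\sigma_j\partial_j\phi'')
=2(\partial_1^2+\partial_2^2)\Phi+\Psi\cos y_3-\Psi\cos y_3+O(\eps),
$$
and the corresponding expression for $\phi'$ has $\ell^1$ norm at most $3n$. So, for $\eps$
small, $\int_Mh_K(F)dv_M\le(3n+3)(2\pi)^n$.

The set whose volume is $a_K(\sigma_1\partial_1\phi,\dots,\sigma_n\partial_n\phi)$ is the
sum of the images in $\R^n$ of $[-1,1]^{n-1}$ and $[-1,1]^m$. The first image is a box in
the hyperplane where the third coordinate vanishes, of $(n-1)$-volume at least
$2^{n-1}\prod_{j\ne3}|\cos y_j|$. On the second image the third coordinate ranges over an
interval of length $2|\Psi|_1|\sin y_3|$, because $\sigma_3\partial_3\phi''=-\Psi\sin y_3$.
Therefore
$$
a_K(\sigma_1\partial_1\phi,\dots,\sigma_n\partial_n\phi)\ge2^nB\,|\sin y_3|\prod_{j\ne3}|\cos y_j| .
$$
The left-hand side of \eqref{eqn-general} is thus at least $c_n\gamma B^{1/n}$, with
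$c_n>0$, while the right-hand side is bounded independently of $B$.
\end{proof}

\subsubsection*{Ellipsoids}
For ellipsoids a constant independent of the codimension does exist. We obtain it by
averaging the case $d=n$. Castillon averages over orthogonal projections (cf.
\cite{Castillon}, theorem 3.2) ; we use Gaussian matrices, as is done for surfaces in
\cite{Li-Wu-Zhou}. The starting point is Serre's inequality (cf. \cite{Serre}) :
\itshape if $A$ is a smooth, compactly supported field of nonnegative symmetric matrices on
$\R^n$, then
\upshape
\begin{equation}
n\omega_n^\frac1n\Bigl(\int_{\R^n}(\det A)^\frac1{n-1}\Bigr)^\frac{n-1}n\le\int_{\R^n}|\div A| .
\label{eqn-serre}
\end{equation}

\begin{thm}\label{thm-half}
If $K$ is an ellipsoid, \eqref{eqn-general} holds with $\gamma=\frac12$ in every dimension
and codimension. If moreover $\dim K=n$, it holds with $\gamma=1$.
\end{thm}
\begin{proof}
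By \eqref{eqn-ellipsoid} we are reduced to a map $\phi:M^n\to\R^d$, with $K$ the unit ball
of $\R^d$ and $d\ge n$.

Assume first that $d=n$. Let $A$ be the image by $\phi$ of the matrix valued measure
$u\,d\phi\,d\phi^*dv_M$. Its divergence is the image of $-Fdv_M$. By Sard's theorem and the
area formula, the absolutely continuous part of $A$ has density
$$
A_0(y)=\sum_{x\in\phi^{-1}(y)}\frac{u\,d\phi\,d\phi^*}{J_\phi}(x).
$$
Each term has determinant $u^nJ_\phi^{2-n}$, and $\det^\frac1{n-1}$ is superadditive on
nonnegative matrices by Minkowski's determinant inequality. So
$\int(\det A_0)^\frac1{n-1}\ge\int_MJ_\phi^\frac1{n-1}u^\frac n{n-1}dv_M$. Applying
\eqref{eqn-serre} to mollifications of $A$ and using Fatou's lemma, we get
\begin{equation}
\bigl(n\omega_n^\frac1n\bigr)^\frac n{n-1}\int_MJ_\phi^\frac1{n-1}u^\frac n{n-1}dv_M
\le\Bigl(\int_M|F|dv_M\Bigr)^\frac n{n-1},
\label{eqn-dn}
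\end{equation}
which is \eqref{eqn-general} with $\gamma=1$.

For general $d$, apply \eqref{eqn-dn} to $G\phi$, where $G$ is an $n\times d$ matrix with
independent standard Gaussian entries, and take expectations. As $\frac n{n-1}\le2$ and
$\E|Gv|^2=n|v|^2$, the expectation of the right-hand side is at most
$(\sqrt n\int_M|F|dv_M)^\frac n{n-1}$. At each point, $J_{G\phi}$ has the law of
$J_\phi|\det G_0|$, where $G_0$ is a square Gaussian matrix. Moreover $(\det G_0)^2$ has
the law of a product of independent variables $\chi_1^2,\dots,\chi_n^2$, where $\chi_j^2$
is chi-squared with $j$ degrees of freedom. We have
$\E\log\chi_j^2=\log2+\frac{\Gamma'}\Gamma(\frac j2)$, which is at least $-\log4$ for $j=1$
and at least $\log(j-1)$ for $j\ge2$. Also $\frac14(n-1)!\ge(\frac n4)^n$, by induction from
$n=2$, since $(1+\frac1n)^{n+1}\le4$. Jensen's inequality then gives
$$
\E|\det G_0|^\frac1{n-1}\ge\Bigl(\frac{(n-1)!}4\Bigr)^\frac1{2(n-1)}
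\ge\Bigl(\frac{\sqrt n}2\Bigr)^\frac n{n-1},
$$
and \eqref{eqn-general} follows with $\gamma=\frac12$.
\end{proof}

\begin{rem}
We do not expect the constant $\frac12$ to be optimal. The proof of theorem
\ref{thm-network} does not carry over to $n\ge3$ : the function $a_K$ is still convex along
the deformations used there, but its power $a_K^{1/(n-1)}$ is not.
\end{rem}

\end{document}
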